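\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\begin{document}
\title{Modified gravity around a moving star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a star that moves slowly relative to the scalar field of a beyond-Horndeski theory, and solve for its
exterior field in closed form. The motion produces an unscreened dipole potential that falls off as $r^{-1/2}\ln r$.
The coefficient depends only on the mass of the star, its velocity $W$, and the parameter $\Upsilon$ of the modified
pressure balance equation. For GLPV theories, published perihelion precessions then give
$|\Upsilon|W_\parallel<8\times10^{-9}\,{\rm m/s}$, where $W_\parallel$ is essentially the ecliptic component of the
Sun's velocity. A bound a hundred times weaker holds for general degenerate theories. Since $W$ has not been measured,
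the limit on $\Upsilon$ is conditional. In the GLPV case it is tighter than the helioseismic one for
$W_\parallel>2\times10^{-5}\,{\rm m/s}$, and gives $|\Upsilon|<10^{-8}$ from $1\,{\rm m/s}$ up to about
$10\,{\rm km/s}$, where our linear treatment ends.
\end{abstract}

\section{Introduction}

General relativity (GR) agrees with every solar system experiment, but the acceleration of the universe has motivated
many extensions of it \cite{CliftonRev}. The simplest add a scalar field, whose force is hidden near massive bodies by
the Vainshtein mechanism \cite{Vainshtein}. The main ghost-free examples are the Horndeski theories \cite{Horndeski}, their
extension by Gleyzes, Langlois, Piazza and Vernizzi (GLPV) \cite{GLPV}, and the degenerate higher order scalar-tensor
(DHOST) theories \cite{LangloisNoui}.

Kobayashi, Watanabe and Yamauchi \cite{KWY} found that beyond the Horndeski class, screening is incomplete inside
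matter. This remains so when gravitational waves travel at the speed of light \cite{CK,LSYN,DV}. The pressure $P$,
density $\rho$ and enclosed mass $M_r$ of a spherical star then obey
\begin{equation}
\frac{dP}{dr}=-\frac{GM_r\rho}{r^2}-\frac{\Upsilon}{4}G\rho\frac{d^2M_r}{dr^2}~,
\label{HSE}
\end{equation}
while the exterior field is Newtonian. Beginning with \cite{KS,Saito}, stellar interiors have therefore been used to
constrain $\Upsilon$. Chowdhury and Sarkar \cite{CS} solved a core-envelope model of a population II star, and obtained
$-0.05<\Upsilon<0.04$ from an assumed $3\%$ error in the luminosity. The tightest stellar bound known to us is the helioseismic
one of Saltas and Christensen-Dalsgaard \cite{SCD}, $-10^{-3}\lesssim\Upsilon\lesssim5\times10^{-4}$. Such bounds are
limited by the accuracy with which a stellar interior can be observed and modelled.

These studies take the star to be at rest relative to the scalar field. Less is known away from spherical symmetry. Slow
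rotation was treated in \cite{Anson}. The work closest to ours is that of Kobayashi and Takadera \cite{KT} (KT), who
showed that the multipoles of a deformed source are not screened, and contain terms that fall as $r^{-1/2}$ and oscillate
in $\ln r$. For a dipole, their two anomalous exponents coincide at $-1/2$, so the radial form found below is implicit in
their analysis.

Here we show that the motion of a star excites this dipole, and we compute its amplitude for an arbitrary interior. The
amplitude is proportional to the same $\Upsilon$ that appears in eq.(\ref{HSE}). This parameter can thus be probed outside the
star, with the precision of planetary ranging. We borrow two further ideas. The first is that a uniform scalar gradient
penetrates a Vainshtein region, and that the force on a body can be found from a surface integral \cite{HNS}. The second is
the use of orbits to search for a preferred frame \cite{NW}, which was applied to disformal theories in \cite{ISS}.

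We stress that what we bound is the product of $\Upsilon$ and the Sun's velocity relative to the scalar field. We do not
determine this velocity. Our limits improve on \cite{SCD} once it exceeds about $2\,{\rm mm/s}$, and in the GLPV case
much sooner.

Section 2 describes the model and its equations. In section 3 we solve these and derive the bounds. Section 4 compares
the outcome with earlier results.

\section{The model and the setup}

We list our assumptions in section \ref{model} and recall the field equations in section \ref{modgrav}. The star at rest
is reviewed in section \ref{rest}, and the equations for the moving star are derived in section \ref{moving}.

\subsection{The model}
\label{model}

We set $c=1$ and work in the rest frame of a star of mass $M$ and radius $R$, with the origin at its centre of mass. The scalar
field is $\phi=t+\varphi(\vec x)$. The normal to its level surfaces has velocity $-\nabla\varphi$, so stellar matter moves
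relative to the scalar with velocity $\nabla\varphi$. We define the velocity of the star as the mass average
\begin{equation}
\vec W=\frac1M\int\rho\,\nabla\varphi\,dV~,
\label{Wdef}
\end{equation}
which vanishes in spherical symmetry. Its relation to the velocity measured against the distant scalar field is given in
eq.(\ref{ambient}).

Our assumptions are the following.
\begin{itemize}
\item The fields are weak, deep in the Vainshtein regime, and on the branch that leads to eq.(\ref{HSE}).
\item The star is isolated, non-rotating, in hydrostatic equilibrium and in uniform motion. We work to first order in $W$, so
by rotational symmetry the perturbation is a pure dipole.
\item Planets are test bodies, and the precession caused by the dipole is not accidentally cancelled by another anomalous effect.
\end{itemize}
No equation of state, opacity or nuclear reaction rate is needed. A density jump, such as that at a core-envelope
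boundary, is understood as a limit of smooth profiles.

\subsection{The modified gravity setup}
\label{modgrav}

With luminal gravitational waves, the Vainshtein regime of DHOST theories is governed by two parameters, $\alpha_H$ and
$\beta_1$ \cite{DV}. GLPV theories have $\beta_1=0$. We use the combinations
\begin{equation}
s=\alpha_H+\beta_1~,\quad k=\alpha_H+2\beta_1~,\quad \kappa=\frac{k}{1+s}~,\quad \Lambda=\frac{s}{\kappa}~,
\end{equation}
and take $s$, $k$, $1+s$ and $1-2\kappa$ to be non-zero. (For $k=0$, eq.(\ref{HSE}) does not apply \cite{HKY,CLV}.) Matter
falls in the metric potential $\Phi$, which we write as
\begin{equation}
\Phi=\frac{1}{1+s}\left[\chi-\frac s2(\nabla\varphi)^2\right]~.
\label{Phi}
\end{equation}

Let Cartesian subscripts denote derivatives. Define $T^{ij}[u]=\delta^{ij}\nabla^2u-u_{ij}$ and
$\sigma=\frac12T^{ij}[\varphi]\varphi_{ij}$, and let $C^{ij}$ be the cofactor matrix of $\varphi_{ij}$. Both $T^{ij}$ and $C^{ij}$ are
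symmetric and divergence-free. The field equations, which are eqs.(2.10) and (2.13) of KT in our notation, read
\begin{align}
\nabla^2\chi-\kappa\sigma&=4\pi G(1-2\kappa)\rho~,
\label{F1}\\
T^{ij}[\varphi]\chi_{ij}-3\det(\varphi_{ij})&=-4\pi G(1-2\kappa)\Lambda\,\nabla\cdot(\rho\nabla\varphi)~.
\label{F2}
\end{align}

As in the derivation of eq.(\ref{HSE}), we have dropped terms suppressed by the ratio of the Hubble rate to the local orbital
frequency. This ratio is about $2\times10^{-11}$ at Mars, and we take $|s|$ and $|k|$ to be large compared with it. In GLPV
theories, this leaves out only the range $|\Upsilon|\lesssim10^{-10}$.

\subsection{The stellar equations at rest}
\label{rest}

For a spherical solution $(\varphi_0,\chi_0)$, put $\omega=\varphi_0'/r$ and $\zeta=\chi_0'/r$, where a prime is $d/dr$.
Eqs.(\ref{F1}) and (\ref{F2}) can be integrated once, and for $\omega\neq0$ they give
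\begin{equation}
\zeta-\kappa\omega^2=(1-2\kappa)\frac{GM_r}{r^3}~,\qquad \omega^2=2\zeta+4\pi G(1-2\kappa)\Lambda\rho~.
\label{bg0}
\end{equation}
In terms of the homology invariant $U=d\ln M_r/d\ln r$, the solution is
\begin{equation}
\omega^2=\frac{GM_r}{r^3}(2+\Lambda U)~,\qquad \zeta=\frac{GM_r}{r^3}(1+sU)~.
\label{bg}
\end{equation}
Since $U=3$ at the centre, this branch needs $\Lambda>-2/3$. Inserting eq.(\ref{bg}) into eq.(\ref{Phi}) reproduces
eq.(\ref{HSE}), with the known value \cite{DV}
\begin{equation}
\Upsilon=-\frac{2s\Lambda}{1+s}=-\frac{2(\alpha_H+\beta_1)^2}{\alpha_H+2\beta_1}~.
\label{Ups}
\end{equation}
Outside the star, $2\zeta=\omega^2$ and $r\omega=\eta\sqrt{2GM/r}$. The sign $\eta=\pm1$ will not affect our bounds.

\subsection{The stellar equations for a moving star}
\label{moving}

Take the $z$ axis along $\vec W$, with $z=r\cos\theta$, and write
\begin{equation}
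\varphi=\varphi_0+h(r)z~,\qquad \chi=\chi_0+g(r)z~.
\end{equation}
The density may also acquire a dipole. The first order parts of the left hand sides of eqs.(\ref{F1}) and (\ref{F2}) are
\begin{equation}
\nabla^2(gz)-\kappa T^{ij}[\varphi_0](hz)_{ij}~,\qquad
T^{ij}[\varphi_0](gz)_{ij}+\left(T^{ij}[\chi_0]-3C_0^{ij}\right)(hz)_{ij}~.
\label{lin}
\end{equation}
The $rr$ components of $T^{ij}[\varphi_0]$, $T^{ij}[\chi_0]$ and $C_0^{ij}$ are $2\omega$, $2\zeta$ and $\omega^2$, respectively.

Let $K^{ij}$ be any spherically symmetric, divergence-free symmetric tensor, and let $u=F(r)z$. Gauss's theorem on a ball of
radius $r$ gives
\begin{equation}
\int zK^{ij}u_{ij}\,dV=\oint\left(zK^{ij}u_j-uK^{iz}\right)dS_i=\frac{4\pi}{3}r^4K^{rr}F'~.
\label{Gauss}
\end{equation}
We multiply eqs.(\ref{F1}) and (\ref{F2}) by $z$ and integrate over a ball with $r>R$. On the right hand sides, we have
$\int z\rho\,dV=0$ by the choice of origin, and $\int z\nabla\cdot(\rho\nabla\varphi)\,dV=-MW$ by eq.(\ref{Wdef}). Using
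$2\zeta-3\omega^2=-2\omega^2$ in the exterior, we find
\begin{equation}
g'=2\kappa\omega h'~,\qquad \frac23r^4\left(\omega g'-\omega^2h'\right)=(1-2\kappa)\Lambda GMW~.
\label{first}
\end{equation}
The interior, including its deformation by the motion, enters these equations only through $M$ and $W$.

\section{Analysis and results}

\subsection{Analysis}
\label{analysis}

We begin with the exterior. Eliminating $g'$ from eq.(\ref{first}) and using $r^3\omega^2=2GM$, we see that the factor $1-2\kappa$ cancels,
and $rh'=-\frac34\Lambda W$. Since $\kappa\Lambda=s$ and $\omega'=-3\omega/2r$, we also have $g'=sW\omega'$. Hence
\begin{equation}
h=h(R)-\frac34\Lambda W\ln\frac rR~,\qquad g=sW\omega+g_0~.
\label{hg}
\end{equation}

The constant $g_0$ represents a uniform gravitational field, and we now show that it vanishes. In equilibrium,
$\int\rho\,\Phi_z\,dV=-\int P_z\,dV=0$. We insert eq.(\ref{Phi}), integrate its second term by parts, and eliminate $\rho$ with
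eqs.(\ref{F1}) and (\ref{F2}). For any ball containing the star, this gives
\begin{equation}
\int\Big\{\chi_z\nabla^2\chi-\kappa\left[\sigma\chi_z+\varphi_zT^{ij}[\varphi]\chi_{ij}-3\varphi_z\det(\varphi_{ij})\right]\Big\}dV=0~.
\end{equation}
By the matrix identities $\varphi_{ij}T^{jl}[\varphi]=\sigma\delta^{il}-C^{il}$ and $C^{ij}\varphi_{jl}=\delta^{il}\det(\varphi_{mn})$,
the integrand is the divergence of
\begin{equation}
S^j=\chi_z\chi_j-\frac12\delta^{zj}(\nabla\chi)^2
-\kappa\left[\varphi_zT^{ji}[\varphi]\chi_i+C^{zj}\left(\chi-\frac32\varphi_z^2\right)\right]~.
\end{equation}
At first order, $g_0$ contributes $4\pi r^3(\zeta-\kappa\omega^2)g_0=4\pi GM(1-2\kappa)g_0$ to the flux of $S^j$ through a sphere.
Every other term in eq.(\ref{hg}) contributes a multiple of $r^{-3/2}$ or $r^{-3/2}\ln r$. The flux must vanish for all
$r>R$, so $g_0=0$.

The dipole part of eq.(\ref{Phi}) is now $\delta\Phi=\frac{s}{1+s}\,r\omega\,(W-h-rh')\cos\theta$. With eqs.(\ref{Ups}) and
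(\ref{hg}), the potential outside the star becomes
\begin{equation}
\boxed{\;\Phi=-\frac{GM}{r}-\frac38\,\eta\,\Upsilon\,\sqrt{\frac{2GM}{r}}\,\ln\!\left(\frac{r}{r_*}\right)\vec W\cdot\hat r\;}
\label{main}
\end{equation}
where
\begin{equation}
\ln\frac{R}{r_*}=1+\frac{4}{3\Lambda}\left(1-\frac{h(R)}{W}\right)~.
\label{rstar}
\end{equation}
No expansion in $\alpha_H$ or $\beta_1$ has been made. The structure of the star affects only the length $r_*$.

Next we bound $r_*$, for a density that does not increase outwards. Here we work to leading order in $s$ and $k$ at fixed
$\Lambda$, so that GLPV theories have $\Lambda=1$. This is adequate, because the existing limits on $\Upsilon$ and the binary pulsar limit
$|2k-s|\lesssim10^{-2}$ \cite{DV} together imply $|s|,|k|\lesssim10^{-2}$. At this order, $\rho$ and $\chi$ describe a Newtonian
star. Its only static dipole perturbation is a rigid displacement, which our choice of origin removes. Thus only $h$ is non-zero.

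We again multiply eq.(\ref{F2}) by $z$, but now integrate over a ball with $r<R$. The matter term is
\begin{equation}
\int z\nabla\cdot\left[\rho\nabla(hz)\right]dV=\frac{4\pi}{3}\left(r^4\rho h'+\int_0^r r^3h\,d\rho\right)~.
\end{equation}
Together with eqs.(\ref{bg0}) and (\ref{Gauss}), this gives $r^4\omega^2h'=2\pi G\Lambda\int_0^rr^3h\,d\rho$. With
$q=M_r/M$, define
\begin{equation}
\nu=q\left(1-\frac U3\right)~,\qquad d\mu=\frac{3\,dr}{2rq\,(2+\Lambda U)}~,\qquad J(r)=\int_0^rh\,d\nu~.
\end{equation}
Since $d\nu=-4\pi r^3d\rho/3M\geq0$, the function $\nu$ rises from $0$ at the centre to $1$ at the surface. Also
$0\leq U\leq3$, so $d\mu>0$. The interior equation and eq.(\ref{Wdef}) take the form
\begin{equation}
dh=-\Lambda J\,d\mu~,\qquad J(R)=W~.
\label{int}
\end{equation}
An integration by parts gives $J=\nu h+\Lambda\int_0^r\nu J\,d\mu$. Evaluating this at $R$, we can rewrite eq.(\ref{rstar}) as
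\begin{equation}
\ln\frac R{r_*}=1+\frac43\int_0^R\frac JW\,\nu\,d\mu~.
\label{rstar2}
\end{equation}

It remains to find the sign of $J/W$. For $-2/3<\Lambda<0$, eq.(\ref{int}) shows that $|h|$ grows outwards. Hence $h$, $J$ and
$W$ have the same sign. For $\Lambda>0$, we substitute $h=h(R)+\Lambda\int_r^RJ\,d\mu$ in the expression for $J$ and eliminate
$h(R)$, to get
\begin{equation}
J(r)=W\nu(r)+\Lambda\int_0^R\Big[\min\{\nu(r),\nu(\tilde r)\}-\nu(r)\nu(\tilde r)\Big]J(\tilde r)\,d\mu(\tilde r)~.
\label{Fred}
\end{equation}
The kernel lies between $0$ and $\nu(\tilde r)[1-\nu(\tilde r)]$. The integral operator is therefore positive, and its norm on
bounded functions is at most $I=\Lambda\int_0^R\nu(1-\nu)\,d\mu$. If $I<1$, iteration of eq.(\ref{Fred}) converges to its unique
solution. A non-trivial regular solution then has $W\neq0$, and
\begin{equation}
0\leq\frac JW\leq\frac1{1-I}~.
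\label{Jb}
\end{equation}

To estimate $I$, let $\bar\rho(r)$ be the mean density within $r$. From $d\ln\bar\rho/d\ln r=U-3$,
\begin{equation}
\nu\,d\mu=\frac{|d\ln\bar\rho|}{2(2+\Lambda U)}~,\qquad
I\leq\frac12\int\frac{1-q+qU/3}{2+U}\,|d\ln\bar\rho|\quad{\rm for}~0<\Lambda\leq1~.
\label{Iint}
\end{equation}
The fraction in the last integral is monotonic in $U$, so it is at most $\max\{(1-q)/2,\,1/5\}$. This does not exceed $1/2$ in the
inner half of the mass, or $1/4$ in the outer half. If $\rho_c$ is the central density and $\bar\rho_{1/2}$ the mean density within the
half-mass radius, then
\begin{equation}
I\leq\frac14\ln\frac{\rho_c}{\bar\rho_{1/2}}+\frac18\ln\frac{\bar\rho_{1/2}}{\bar\rho(R)}~.
\end{equation}

In units of ${\rm g/cm^3}$, the Sun has $\bar\rho(R)=1.41$ and $\rho_c<160$. Its half-mass radius is below $0.3R_\odot$, so
$\bar\rho_{1/2}>26$ \cite{ModelS}. These values give $I<0.82$ and, for $\Lambda>0$, $\int\nu\,d\mu<1.19$.
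Eqs.(\ref{rstar2}) and (\ref{Jb}) now yield
\begin{equation}
\ln\frac{R_\odot}{r_*}\geq1\quad{\rm for}~-\frac23<\Lambda\leq1~,\qquad\quad
\ln\frac{R_\odot}{r_*}<10\quad{\rm for}~0<\Lambda\leq1~.
\label{rsb}
\end{equation}

The second inequality limits how well the Sun can shield itself from an external flow of the scalar. The velocity of the Sun
relative to the scalar at radius $r$ is the average of $\nabla\varphi$ over that sphere, which is $h+rh'/3$ along $z$. For $\Lambda=1$,
\begin{equation}
\vec V(r)=-\frac34\left(\ln\frac r{r_*}-2\right)\vec W~.
\label{ambient}
\end{equation}
Hence $W>|\vec V(r)|/23$ at every radius below $100\,{\rm pc}$ at which our approximations hold.

\subsection{Results and discussions}
\label{results}

Consider a planet with semi-major axis $a$, eccentricity $e$, mean motion $n$ and true anomaly $f$. Let $\hat e$ be the unit
vector towards its perihelion. Using $dt\propto r^2df$ and $r/a=1-e\cos f+O(e^2)$, we have the time averages
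\begin{equation}
\left\langle(r/a)^j\cos f\right\rangle=-\frac{j+2}{2}\,e+O(e^3)~,\qquad\left\langle(r/a)^j\sin f\right\rangle=0~.
\end{equation}
Differentiating with respect to $j$ supplies the logarithm. Setting $j=-1/2$, we obtain from eq.(\ref{main})
\begin{equation}
\langle\delta\Phi\rangle=\frac{9\sqrt2}{32}\,\eta\,\Upsilon\,nae\,\ell\;\vec W\cdot\hat e~,\qquad \ell=\ln\frac a{r_*}+\frac23~.
\end{equation}
For small eccentricity and inclination, Lagrange's equation for the longitude of perihelion is
$\dot\varpi=-(na^2e)^{-1}\partial\langle\delta\Phi\rangle/\partial e$ \cite{MD}. Therefore
\begin{equation}
\dot\varpi=-\frac{9\sqrt2}{32}\,\frac{\eta\,\Upsilon\,\ell}{ae}\;\vec W\cdot\hat e~.
\label{prec}
\end{equation}
The corrections are of relative order $e^2$, below $1\%$ for the planets we use.

Precessions in excess of GR have been constrained with the INPOP10a \cite{INPOP} and EPM2011 \cite{EPM} ephemerides. For
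each, we add twice the quoted uncertainty to the modulus of the central value. We then adopt the \emph{weaker} of the two
limits. Eq.(\ref{prec}) converts this into a limit on $|\Upsilon\,\ell\,\vec W\cdot\hat e|$, as listed in Table \ref{Table1}.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & Venus & Earth & Mars\\
\hline
$a$ (AU) & $0.723$ & $1.000$ & $1.524$\\
\hline
$ae$ ($10^9$ m) & $0.733$ & $2.50$ & $21.3$\\
\hline
Ecliptic longitude of $\hat e$ & $131.5^\circ$ & $102.9^\circ$ & $336.1^\circ$\\
\hline
Ecliptic latitude of $\hat e$ & $2.78^\circ$ & $0^\circ$ & $-1.77^\circ$\\
\hline
$\dot\varpi$, INPOP10a (mas/century) & $0.2\pm1.5$ & $-0.2\pm0.9$ & $-0.04\pm0.15$\\
\hline
$\dot\varpi$, EPM2011 (mas/century) & $2.6\pm1.6$ & $0.19\pm0.19$ & $-0.020\pm0.037$\\
\hline
Adopted limit on $|\dot\varpi|$ (mas/century) & $5.8$ & $2.0$ & $0.34$\\
\hline
Limit on $|\Upsilon\,\ell\,\vec W\cdot\hat e|$ ($10^{-8}$ m/s) & $1.7$ & $2.0$ & $2.9$\\
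\hline
Lower limit on $\ell$ & $6.7$ & $7.0$ & $7.4$\\
\hline
Limit on $|\Upsilon\,\vec W\cdot\hat e|$ ($10^{-9}$ m/s) & $2.6$ & $2.9$ & $4.0$\\
\hline
\end{tabular}
\caption{Planetary data and the resulting limits. The last two rows use eq.(\ref{rsb}).}
\label{Table1}
\end{center}
\end{table}

We first take $-2/3<\Lambda\leq1$, which includes the GLPV theories. The apsidal lines of the Earth and Mars meet at an angle
$\psi$ with $\cos\psi=0.60$, and span a plane inclined by about $2^\circ$ to the ecliptic. Let $W_E$ and $W_M$ be the moduli of
the components of $\vec W$ along these lines. The projection $W_\parallel$ of $\vec W$ on this plane obeys
$W_\parallel^2\sin^2\psi\leq W_E^2+W_M^2+2W_EW_M\cos\psi$. The last row of Table \ref{Table1} then gives
\begin{equation}
\boxed{\;|\Upsilon|<8\times10^{-9}\left(\frac{1\,{\rm m/s}}{W_\parallel}\right)\;}
\label{B1}
\end{equation}

No direction of motion escapes the constraint. If $\hat N$ is the unit normal to this plane, the perihelion direction of Venus is
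$\hat e_V=0.52\,\hat e_E-0.60\,\hat e_M+0.030\,\hat N$. It follows that
$|\Upsilon\,\vec W\cdot\hat N|<2.2\times10^{-7}\,{\rm m/s}$, and so, for every direction,
\begin{equation}
|\Upsilon|\,W<3\times10^{-7}\,{\rm m/s}~.
\label{B2}
\end{equation}

For general $\Lambda$, we leave $r_*$ arbitrary and use no information about the solar interior. The values of $\ell$ for
the three planets differ pairwise by at least $\ln(1/0.723)>0.32$. At least two of them therefore have $|\ell|\geq0.16$. Any two of
the apsidal lines have $\sin\psi>0.41$, and span a plane within $6^\circ$ of the ecliptic. For the projection of $\vec W$ on the
plane of those two lines,
\begin{equation}
|\Upsilon|\,W_\parallel<\frac{(2.0+2.9)\times10^{-8}}{0.16\times0.41}\,{\rm m/s}<8\times10^{-7}\,{\rm m/s}~.
\label{B3}
\end{equation}

The scope of these bounds is as follows.
\begin{itemize}
\item \emph{Small velocities.} Eqs.(\ref{B1}), (\ref{B2}) and (\ref{B3}) improve on $|\Upsilon|<5\times10^{-4}$ for velocities above
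$0.016$, $0.6$ and $1.6\,{\rm mm/s}$, respectively. For comparison, the Sun moves about the barycentre of the solar system at roughly
$12\,{\rm m/s}$, and its Galactic acceleration \cite{Gaia} changes its velocity by $0.02\,{\rm mm/s}$ each day. Given
eq.(\ref{ambient}), we consider velocities below these thresholds implausible, although we have not proved a lower limit on $W$.

\item \emph{Large velocities.} The perturbation of $\varphi_{ij}$ relative to its background is of order
$\epsilon=\frac34|\Lambda|W/\sqrt{2GM/r}$. By parity, corrections to the dipole start at relative order $\epsilon^2$. For $\Lambda=1$ and
$W=10\,{\rm km/s}$, we have $\epsilon^2\simeq0.05$ at Mars. At much larger $W$, which may occur if the distant scalar is at rest
relative to the Galaxy or the microwave background, we derive no bound. In that regime the spherical solution, on
which screening in these theories rests, no longer approximates the field at the planets.

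\item \emph{Test bodies.} A planet's own scalar field could alter its response to the second term of eq.(\ref{Phi}). If that term is
multiplied by a constant $b\geq0$, then for $\Lambda=1$ the factor $\ell$ becomes $\frac43+b(\ell-\frac43)\geq\frac43$. Such a change
weakens eqs.(\ref{B1}) and (\ref{B2}) by less than a factor of six.

\item \emph{Data.} The precessions come from fits that did not include eq.(\ref{main}), which also makes the eccentricities
drift. A dedicated fit could change the numerical coefficients, so we attach no formal confidence level to them.
\end{itemize}

\section{Conclusions}

We have shown that the parameter $\Upsilon$, which for a star at rest acts only in the interior, also controls the exterior field of a
star in motion. The potential is given by eq.(\ref{main}) for any internal structure, and it leads to the bounds
(\ref{B1})--(\ref{B3}). Table \ref{Table2} compares these with earlier direct limits.

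\begin{table}[h!]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Method & Lower bound & Upper bound\\
\hline
Existence of stars \cite{Saito} & $-0.67$ & --\\
\hline
White dwarfs \cite{SSL} & -- & $0.14$\\
\hline
Population II stars \cite{CS} & $-0.05$ & $0.04$\\
\hline
Speed of sound in air \cite{BL} & $-10^{-2}$ & $10^{-2}$\\
\hline
Helioseismology \cite{SCD} & $-10^{-3}$ & $5\times10^{-4}$\\
\hline
Eq.(\ref{B3}), general $\Lambda$, if $W_\parallel\geq1$ m/s & $-8\times10^{-7}$ & $8\times10^{-7}$\\
\hline
Eq.(\ref{B1}), GLPV, if $W_\parallel\geq1$ m/s & $-8\times10^{-9}$ & $8\times10^{-9}$\\
\hline
\end{tabular}
\caption{Limits on $\Upsilon$. The last two rows hold in the linear regime described in section \ref{results}.}
\label{Table2}
\end{center}
\end{table}

At $W_\parallel=1\,{\rm m/s}$, eq.(\ref{B1}) is more than six orders of magnitude tighter than the population II bound, and more than four
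orders tighter than the helioseismic one. The changes in stellar luminosity and radius found in \cite{CS} would then be below one part in
$10^8$.

There are also constraints of a different kind. The decay of gravitational waves into the scalar requires
$|k|\lesssim10^{-10}$ \cite{Decay}, and stability in their presence is more restrictive still \cite{Instab}. Where these
arguments apply, they are stronger for GLPV theories than the last row of Table \ref{Table2}. However, they bound $k$ rather than
$\Upsilon=-2s^2/k$, and the decay argument uses frequencies close to the cutoff of the effective theory \cite{dRM}. Our result uses
only the stationary equations from which eq.(\ref{HSE}) itself follows. Like the stellar bounds, it takes the background as given,
and does not address its stability (see \cite{TM} for related solutions).

The main open problem is the non-linear flow of the scalar past the Sun in the field of the Galaxy. Its solution would fix $W$, and
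remove the condition on the velocity from our bounds.

\end{document}
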